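\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Subordinated semigroups via finite differences]
{Holomorphy of subordinated semigroups via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with smaller constants, of the estimate of Gomilko and Tomilov for $\|\psi(A)g(A)\|$. Here $\psi$ is a Bernstein function, $g$ is bounded and completely monotone, and $-A$ generates a holomorphic $C_0$-semigroup bounded on $[0,\infty)$. The proof works directly from the definition of subordination. The estimate implies that $-\psi(A)$ generates a holomorphic semigroup. For sectorially bounded semigroups we also obtain this from the symmetry of independent identically distributed random variables, with no loss in a natural constant.
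\end{abstract}

\maketitle

\section{Introduction}

Subordination turns a bounded operator semigroup into a new one by evaluating it at a random time. One would like to know which regularity properties survive this averaging. The present note explains, in an elementary way, why holomorphy does.

A smooth function $g:(0,\infty)\to[0,\infty)$ is \emph{completely monotone} if $(-1)^ng^{(n)}\ge0$ for all $n\in\mathbb N$. A smooth function $\psi:(0,\infty)\to[0,\infty)$ is a \emph{Bernstein function} if $\psi'$ is completely monotone. The random times are supplied by a classical theorem of Bochner, see \cite[Theorem 5.2]{SSV}.

\begin{thm}
For every Bernstein function $\psi$ there is a unique vaguely continuous convolution semigroup $(\mu_t)_{t\ge0}$ of subprobability measures on $[0,\infty)$ such that
\begin{equation}\label{bochner}
\int_{[0,\infty)}e^{-sz}\,\mu_t(ds)=e^{-t\psi(z)},\qquad z>0,\quad t\ge0.
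\end{equation}
\end{thm}

Let $T(t)=e^{-tA}$, $t\ge0$, be a bounded $C_0$-semigroup on a complex Banach space $X\ne\{0\}$. Then the strong integrals
\begin{equation}\label{sub}
S(t):=\int_{[0,\infty)}T(s)\,\mu_t(ds),\qquad t\ge0,
\end{equation}
form a bounded $C_0$-semigroup, whose generator is denoted by $-\psi(A)$; see \cite[Chapter 12]{SSV}. Kishimoto and Robinson \cite[p.~63]{KR} asked whether $S$ must be holomorphic if $T$ is.

Berg, Boyadzhiev and deLaubenfels \cite{BBL} proved this for sectorially bounded $T$ when $\psi$ is a complete Bernstein function or the angle of $T$ exceeds $\pi/4$. Mirotin treated uniformly convex spaces (see the account in \cite{GT}). The full answer, including preservation of the angle, is due to Gomilko and Tomilov \cite{GT}. Batty, Gomilko and Tomilov later gave proofs through resolvent representations \cite{BGT1} and through a Hardy--Sobolev functional calculus \cite[Theorem 10.5]{BGT2}.

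The simplest earlier proof known to us is that of \cite{GTY}, which leaves angles aside. Its main theorem bounds $\|\psi(A)g(A)\|$ for bounded completely monotone $g$, and holomorphy follows on taking $g=e^{-t\psi}$. The proof there sets up the extended Hille--Phillips calculus, invokes the L\'evy--Khintchine representation of $\psi$ and Phillips's formula for $\psi(A)$ on the core $\dom(A)$, and integrates a bound for $\|T(r)-T(r+s)\|$ against the L\'evy measure. A second computation handles functions $\psi$ with a drift. A related bound for arbitrary bounded semigroups, also based on Phillips's formula, is \cite[Theorem 1]{Mir}.

Our aim is to prove the theorem of \cite{GTY} from \eqref{bochner} and \eqref{sub}, with none of this apparatus and no cases. We estimate the finite difference $(I-S(h))g(A)$, in which only finite measures occur, and let $h\to0$ at the very end. This is done in Theorem \ref{main}.

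Finite differences also reveal why the permanence holds. Sectorially bounded holomorphic semigroups are characterized by the inequality $\|T(t)-T(u)\|\le K(1-t/u)$, $0\le t<u$. If $\psi(0+)=0$ and $\xi_1,\dots,\xi_n$ are independent with law $\mu_h$, it gives
\[
\|S((n-1)h)-S(nh)\|\le K\,\mathbb E\,\frac{\xi_n}{\xi_1+\dots+\xi_n}\le\frac Kn
\]
by symmetry. So $S$ inherits the inequality with the same $K$. This is Theorem \ref{sym}, whose proof does not use Theorem \ref{main}.

From \cite{GTY} we take the functional $J$ defined below, its link with the kernel $s/(r+s)$, and the idea of bounding increments of $T$ by that kernel. All that we need of these is proved here. The symmetry argument for $\xi_n/(\xi_1+\dots+\xi_n)$ is a textbook device in probability, but we have not seen it applied to this problem. As in \cite{GTY}, preservation of the angle is not addressed.

\section{Preliminaries}

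\subsection{Function theory}

We write $\mathcal{BF}$ for the Bernstein functions and $\mathcal{BCM}$ for the bounded completely monotone functions. By Bernstein's theorem \cite[Theorem 1.4]{SSV}, every $g\in\mathcal{BCM}$ has the form
\begin{equation}\label{bern}
g(z)=\int_{[0,\infty)}e^{-rz}\,\nu(dr),\qquad z>0,
\end{equation}
for a unique positive measure $\nu$, of total mass $g(0+)$. Likewise, $\mu_t$ has total mass $e^{-t\psi(0)}$, where $\psi(0):=\psi(0+)$.

For $g\in\mathcal{BCM}$, $\psi\in\mathcal{BF}$ and $c_0>0$ put, as in \cite{GTY},
\[
J[g,\psi]:=\int_0^\infty g(z)\psi'(z)\,dz,\qquad
C[c_0;\psi]:=\int_0^\infty e^{-z/c_0}\psi'(z)\,dz,
\]
and $C[0;\psi]:=0$. The number $C[c_0;\psi]$ is finite, because $\psi'$ is non-increasing and integrable near zero.

\begin{lemma}\label{scalar}
For all $r\ge0$ and $h>0$,
\[
\int_{(0,\infty)}\frac{s}{r+s}\,\mu_h(ds)\le h\int_0^\infty e^{-rz}\psi'(z)\,dz.
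\]
\end{lemma}

\begin{proof}
Write $s/(r+s)=\int_0^\infty e^{-rz}se^{-sz}\,dz$ and apply Tonelli's theorem. Differentiating \eqref{bochner} in $z$ gives
\[
\int_{(0,\infty)} se^{-sz}\,\mu_h(ds)=h\psi'(z)e^{-h\psi(z)}\le h\psi'(z).\qedhere
\]
\end{proof}

\subsection{Functions of the generator and holomorphic semigroups}

Throughout, $T(t)=e^{-tA}$ is a bounded $C_0$-semigroup,
\[
M:=\sup_{t\ge0}\|T(t)\|\ge1,
\]
and $S(t)=e^{-t\psi(A)}$ is given by \eqref{sub}. For $g$ as in \eqref{bern} we set
\[
g(A):=\int_{[0,\infty)}T(r)\,\nu(dr).
\]
This bounded operator commutes with $S$, and it equals $S(t)$ when $g=e^{-t\psi}$. Operator integrals and expectations are understood in the strong sense. These are the same operators $g(A)$ and $\psi(A)$ as in \cite{GTY}.

We say that $T$ satisfies the \emph{Yosida condition} $Y(c_0,c_1)$, where $c_0\ge0$ and $c_1>0$, if
\[
T(t)X\subset\dom(A)\quad\text{and}\quad\|AT(t)\|\le c_0+\frac{c_1}{t},\qquad t>0.
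\]
By Yosida's theorem, a bounded $C_0$-semigroup is holomorphic if and only if it satisfies some $Y(c_0,c_1)$. It is \emph{sectorially bounded}, that is, it extends to a bounded holomorphic function on a sector around $(0,\infty)$, if and only if one can take $c_0=0$. See \cite{Yos} and \cite[Theorem II.4.6]{EN}.

The next lemma is a variant of \cite[Corollary 2.7]{GTY}.

\begin{lemma}\label{incr}
If $T$ satisfies $Y(c_0,c_1)$, then for all $r\ge0$ and $s>0$,
\[
\|T(r)-T(r+s)\|\le(2M+c_1)\frac{s}{r+s}+(2M+1)\frac{c_0s}{1+c_0s}.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $N$. Then $sN\le2Ms$. Also $rN\le(c_0r+c_1)s$: this is trivial for $r=0$, and for $r>0$ it follows by integrating $AT(t)$ over $[r,r+s]$. Adding the two inequalities and dividing by $r+s$, we get
\[
N':=N-(2M+c_1)\frac{s}{r+s}\le c_0s.
\]
Since also $N'\le2M$, we have $(1+c_0s)N'\le(1+2M)c_0s$.
\end{proof}

We return from differences to the generator by a standard argument.

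\begin{lemma}\label{closed}
Let $V$ be a bounded operator commuting with $S$. If $\|(I-S(h))V\|\le Lh$ for all $h>0$, then $VX\subset\dom(\psi(A))$ and $\|\psi(A)V\|\le L$.
\end{lemma}

\begin{proof}
For $x\in\dom(\psi(A))$ the vectors $h^{-1}(I-S(h))Vx$ converge to $V\psi(A)x$ as $h\to0+$. Hence $Vx\in\dom(\psi(A))$ and $\|\psi(A)Vx\|\le L\|x\|$. Both assertions extend to all $x\in X$, since the generator $-\psi(A)$ is closed and densely defined.
\end{proof}

\section{Main results}

\begin{thm}\label{main}
Let $-A$ generate a bounded $C_0$-semigroup satisfying $Y(c_0,c_1)$. Let $\psi\in\mathcal{BF}$ and $g\in\mathcal{BCM}$ satisfy $J[g,\psi]<\infty$. Then $g(A)X\subset\dom(\psi(A))$ and
\begin{equation}\label{est}
\begin{split}
\|\psi(A)g(A)\|\le{}&\psi(0)\|g(A)\|+(2M+c_1)J[g,\psi]\\
&+(2M+1)\,g(0+)\,C[c_0;\psi].
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Let $h>0$. Since $\mu_h$ has mass $e^{-h\psi(0)}$,
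\[
\begin{split}
(I-S(h))g(A)={}&(1-e^{-h\psi(0)})g(A)\\
&+\int_{[0,\infty)}\int_{(0,\infty)}\bigl(T(r)-T(r+s)\bigr)\,\mu_h(ds)\,\nu(dr).
\end{split}
\]
The first term has norm at most $h\psi(0)\|g(A)\|$. By Lemma \ref{incr} and Lemma \ref{scalar} (used at $r$ and, if $c_0>0$, at $1/c_0$), the inner integral has norm at most
\[
h(2M+c_1)\int_0^\infty e^{-rz}\psi'(z)\,dz+h(2M+1)C[c_0;\psi].
\]
Integrating this against $\nu$ and using \eqref{bern}, we find that $\|(I-S(h))g(A)\|$ is at most $h$ times the right-hand side of \eqref{est}. Lemma \ref{closed} completes the proof.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 3.1]{GTY} gives \eqref{est} with the constants $2\max(2M,c_1)$ and $4M$ in place of $2M+c_1$ and $2M+1$, and the corollaries there use these constants. Since
\[
2M+c_1\le2\max(2M,c_1)\quad\text{and}\quad 2M+1\le4M,
\]
Theorem \ref{main} contains that result and its consequences.

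The displayed statement of \cite[Theorem 3.1]{GTY} has $2\max(M,c_1)$ as its first constant. This is a misprint, and the inequality is false in that form. Indeed, let $T(t)$ be convolution with $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$ on $L^1(\mathbb R^3)$. Then $M=1$, and $Y(0,1)$ holds because
\[
t\|\partial_tp_t\|_1=\frac1{\Gamma(3/2)}\int_0^\infty\Bigl|y-\frac32\Bigr|y^{1/2}e^{-y}\,dy
=\frac4{\sqrt\pi}\Bigl(\frac3{2e}\Bigr)^{3/2}<1.
\]
For $u>1$ take $g(z)=e^{-z}$ and $\psi(z)=1-e^{-(u-1)z}$. Then $\psi(A)g(A)=T(1)-T(u)$ and $J[g,\psi]=1-1/u$. As $\min(p_1,p_u)\le p_1^{1/4}(4\pi u)^{-9/8}$,
\[
\|\psi(A)g(A)\|=\|p_1-p_u\|_1=2-2\int_{\mathbb R^3}\min(p_1,p_u)\,dx=2-O(u^{-9/8}).
\]
For large $u$ this exceeds $2\max(M,c_1)J[g,\psi]=2-2/u$.
\end{rem}

The answer to the question of Kishimoto and Robinson follows at once; compare \cite[Corollary 3.5]{GTY}.

\begin{cor}\label{hol}
Let $-A$ generate a bounded $C_0$-semigroup $T$ satisfying $Y(c_0,c_1)$, and let $\psi\in\mathcal{BF}$. Then for every $t>0$ we have $S(t)X\subset\dom(\psi(A))$ and
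\[
\|\psi(A)S(t)\|\le\bigl(M\psi(0)+(2M+1)C[c_0;\psi]\bigr)e^{-t\psi(0)}+\frac{2M+c_1}{t}.
\]
Thus $S$ is holomorphic, and it is sectorially bounded whenever $T$ is.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $g=e^{-t\psi}$. Here $g(0+)=e^{-t\psi(0)}$, $\|g(A)\|\le Me^{-t\psi(0)}$ and
\[
J[g,\psi]=\int_0^\infty e^{-t\psi(z)}\psi'(z)\,dz\le\frac1t.
\]
This gives the estimate, and Yosida's theorem gives holomorphy. If $c_0=0$, then $C[c_0;\psi]=0$, and $S$ satisfies $Y(0,3M+c_1)$ because $\psi(0)e^{-t\psi(0)}\le1/t$.
\end{proof}

For sectorially bounded semigroups there is an even more direct route, with a sharper conclusion. By Lemma \ref{incr}, the condition $Y(0,c_1)$ implies
\begin{equation}\label{K}
\|T(t)-T(u)\|\le K\Bigl(1-\frac tu\Bigr),\qquad0\le t<u,
\end{equation}
with $K=2M+c_1$. Subordination preserves this inequality exactly.

\begin{thm}\label{sym}
Let $T$ satisfy \eqref{K}, and let $\psi\in\mathcal{BF}$. If $\psi(0)>0$, assume also that $K\ge M$. Then $S$ satisfies \eqref{K} with the same $K$. In particular, $S(t)X\subset\dom(\psi(A))$ and $\|\psi(A)S(t)\|\le K/t$ for all $t>0$.
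\end{thm}

\begin{proof}
Suppose first that $\psi(0)=0$, so that the $\mu_t$ are probability measures. Fix $0\le t<u$ and $n\in\mathbb N$. Let $\xi_1,\dots,\xi_n$ be independent with law $\mu_{u/n}$, and put $\sigma_k=\xi_1+\dots+\xi_k$, $\sigma_0=0$. Then $S(ku/n)=\mathbb E\,T(\sigma_k)$. The $n$ ratios $\xi_j/\sigma_n$, with $0/0:=0$, have the same distribution and their sum is at most $1$. So each has mean at most $1/n$, and \eqref{K} yields
\[
\|S(ku/n)-S(u)\|\le K\,\mathbb E\,\frac{\xi_{k+1}+\dots+\xi_n}{\sigma_n}\le K\Bigl(1-\frac kn\Bigr),
\qquad0\le k<n.
\]
Take $k=\lfloor nt/u\rfloor$ and let $n\to\infty$. By strong continuity, $S$ satisfies \eqref{K}.

If $a:=\psi(0)>0$, then $S(t)=e^{-at}S_0(t)$, where $S_0$ corresponds to $\psi-a$. By convexity, $e^{-at}-e^{-au}\le(1-t/u)(1-e^{-au})$. Hence
\begin{align*}
\|S(t)-S(u)\|&\le e^{-au}\|S_0(t)-S_0(u)\|+(e^{-at}-e^{-au})M\\
&\le\bigl(Ke^{-au}+M(1-e^{-au})\bigr)(1-t/u)\le K(1-t/u).
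\end{align*}

Finally, $u=t+h$ gives $\|(I-S(h))S(t)\|\le Kh/t$, and Lemma \ref{closed} applies with $V=S(t)$.
\end{proof}

\begin{rem}
The symmetry argument works in discrete time too. Let $V$ be a Ritt operator, so that $\|V^n\|\le M$ and $\|V^n-V^{n+1}\|\le c/(n+1)$ for some $M$, $c$ and all $n\ge0$. Let $W=\sum_{j\ge0}q_jV^j$, where $q_j\ge0$ and $\sum_jq_j=1$. As in Lemma \ref{incr},
\[
\|V^r-V^{r+s}\|\le(2M+c)\frac{s}{r+s}
\]
for integers $r\ge0$ and $s\ge1$. Taking the $\xi_j$ with law $(q_j)_{j\ge0}$, we have $W^n=\mathbb E\,V^{\sigma_n}$, and therefore
\[
\|W^n\|\le M,\qquad\|W^n-W^{n+1}\|\le\frac{2M+c}{n+1},\qquad n\ge0.
\]
This recovers the theorem of \cite{GTR} that convex combinations of powers of a Ritt operator are Ritt; see \cite{BoGT} for a recent treatment by functional calculus.
\end{rem}

\end{document}
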